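# Distance-independent key rates from a static linear-optic quantum repeater architecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guha *et al.* showed that a multiplexed repeater chain built from photon-pair sources, memories and linear optics generates secret key at a rate $A\eta^\xi$, where $\eta$ is the end-to-end transmittance and $\xi<1$. Time multiplexing later made the decay with distance subexponential. Error-corrected repeaters remove the decay, but they rely on quantum logic or on many-photon resource states. We prove that neither is necessary. We keep the elementary links and the timing of the original chain, and replace each swap by a fixed interferometer fed by sources of at most two photons and read by on-off detectors. If the loss and dark-click probabilities of these nodes are below a positive constant, $M$ frequency modes give a key rate proportional to $M$ and independent of distance, over a range exponential in $M$. The rate can be brought arbitrarily close to the hashing rate of one elementary link, for memory losses up to 1.5 dB. For links with less than 3 dB of loss, all memories, switches and feed-forward can be removed. A variant with heralded ancillas gives the same scaling at the efficiencies assumed by Guha *et al.* The results are asymptotic, and the constants we obtain are far from practical.

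---

Photon loss limits the rate at which entanglement and secret key can be established over optical fiber. A fiber of length $L$ has transmittance $\eta=e^{-\alpha L}$. Without intermediate stations the key rate is $O(\eta)$ bits per mode [1], and the exact capacity is $-\log_2(1-\eta)$ [2]. Quantum repeaters can do better, but not every station is a repeater: Gaussian regenerators, for example, do not help [3]. It is therefore natural to ask how simple a station can be, and what rate the simplest ones allow.

One of the simplest designs is due to Sinclair *et al.* [4]. Each elementary link attempts entanglement on $M$ frequency modes. Every node then selects a successful mode on each side, and all nodes perform a linear-optic Bell-state measurement (BSM) simultaneously. Guha *et al.* [5] proved that, without dark clicks, this chain attains $R=A\eta^\xi$, with $\xi$ of order $1/\log M$. Dhara *et al.* [6] showed that time multiplexing improves the scaling to $e^{-\Theta(\sqrt{\alpha L})}$. Nested swapping gives polynomial decay, at the price of storage times that grow with $L$ [7].

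Rates that do not decay are known for repeaters with quantum error correction [8–10]. In particular, Shi, Patil and Guha [10] obtain a constant yield from quantum low-density parity-check (LDPC) codes. These schemes need quantum gates or large entangled resource states. All-photonic versions [11–15] need many-photon states, which come from matter-qubit emitters or from switched networks of heralded sources. Proposals for fault tolerance with static linear optics [13,16] also take such states as inputs.

The obstacle to using photon pairs alone is the measurement. Grice's BSM approaches unit success, but only with entangled ancillas of growing size [17]. Another route is to compare the input with many copies of a small reference state in a Fourier interferometer, as in the test of Chabaud *et al.* [18]. Yamazaki, Ikuta and Yamamoto [19] used a circuit of this kind for a dual-rail BSM, and noted that its inconclusive outcome almost identifies the remaining Bell state. Sajjad, Padilla and Guha [20] used one to measure a single-rail qubit. However, even perfect dual-rail BSMs only join Bell pairs into paths, which have no redundancy against loss. Branching calls for a measurement in the Greenberger–Horne–Zeilinger (GHZ) basis. The standard $g$-photon GHZ analyzer succeeds with probability $2^{1-g}$ [21], and a recent improvement reaches $9/32$ for $g=4$ [22].

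In this paper we adapt the Fourier test to the single-rail Bell basis. From it we build a static GHZ analyzer with arbitrarily small error, whose ancillas are independent states of at most two photons. We then prove that a chain of such analyzers has a noise threshold, and that it carries nearly the hashing rate of one link over $2^{\Omega(M)}$ links. To our knowledge, this is the first proof that pair sources, fixed interferometers and photodetectors suffice for a distance-independent rate.

The coding ingredients are known. They are hashing [23], foliated codes [24,25], the realization of graph states by pairs and GHZ projections [26], and the cluster-counting threshold argument [27]. The optical wiring follows a quantum code, but no node decodes anything or applies a correction. All decoding is classical post-processing by Bob.

Section I describes the architecture. Section II proves the main theorem and compares it with earlier rates. Section III treats inefficient detectors, and Section IV lists limitations and open questions. The supporting propositions are proved in the Appendices.

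## I. The repeater architecture

The range $L$ is divided into $N$ elementary links of fixed length $L_0$.

*The elementary links.*—These are the links of Ref. [5]. In each time slot of duration $T_q$, and on each of $M$ frequency modes, both ends emit a dual-rail Bell pair, store one photon, and send the other to a BSM at the center. The detectors there have efficiency $\eta_e$ and dark-click probability $P_e$. Each mode is heralded independently with a probability $P_0$, which equals $\eta_e^2e^{-\alpha L_0}/2$ when $P_e=0$.

The heralded state $\rho_1$, computed in Ref. [5], is Bell-diagonal. We denote its entropy in bits by $S$, so that $S=0$ when $P_e=0$. Each stored photon is retrieved and shifted to a common frequency with probability $\lambda_m$, and is otherwise replaced by vacuum. Both photons of a pair are therefore present with probability $\theta=\lambda_m^2$. The hashing yield of a heralded pair is

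$$Y=\theta\,(2-S)-1. \tag{1}$$

*Node components.*—A node contains fixed beamsplitters and phase shifters, on-off detectors, and two kinds of source. The first emits dual-rail Bell pairs. A beamsplitter on one qubit turns such a pair into

$$|\chi\rangle=\tfrac12\sum_{u,v\in\{0,1\}}(-1)^{uv}|u,v\rangle .$$

The second emits a coherent superposition of vacuum and one pair in two modes. In the photon-number basis, its state is

$$|\Phi\rangle=(|0,0\rangle+|1,1\rangle)/\sqrt2 .$$

This state has been generated without heralding by exciting a quantum dot twice [28].

The node detectors, including Alice's and Bob's, have dark-click probability $P_r$ and efficiency $\eta_r$. The efficiency includes all loss in the node other than memory loss, and is taken to be equal on all paths. As in the analytical part of Ref. [5], no source emits two pairs.

*Connecting elementary links.*—Fix a CSS code with parameters $[[K,k,d]]$ and check matrices $H_X,H_Z$, where $H_XH_Z^{\mathsf T}=0$. Let all rows be nonzero, and let all rows and columns have weight at most $w$. Let $T$ be the even member of $\{N+2,N+3\}$. Define a graph $\mathcal G$ with layers $t=0,\dots,T$:

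- Each layer has *data vertices* $(j,t)$ for $1\le j\le K$, and $(j,t)$ is joined to $(j,t+1)$.
- Each layer with $1\le t\le T-1$ has one *check vertex* per row $h$ of $H_X$ if $t$ is odd, or of $H_Z$ if $t$ is even. It is joined to those $(j,t)$ with $h_j=1$.

Alice holds layers 0 and 1, repeater $i$ holds layer $i+1$, and Bob holds layers $N+1,\dots,T$. The vertices in layers $0$ and $T$ are called *terminals*.

Every edge carries a pair $|\chi\rangle$, with one qubit at each endpoint. Every non-terminal vertex measures its qubits in the GHZ basis

$$\big(|z_1\dots z_g\rangle+(-1)^x|\bar z_1\dots\bar z_g\rangle\big)/\sqrt2,\qquad z_1=0,$$

and publishes the *record* $(x,z)$. A Pauli operator on an input only flips bits of the record, so known Pauli operators can be undone afterwards.

Edges inside a node use local sources. Edges across a link are supplied by *hashing modules*, each of which turns $m$ link pairs into $r$ better pairs. Every link has $K$ modules. The chain runs $r$ copies of $\mathcal G$, and each copy takes one output of each module.

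A node's only conditional action is to retrieve the first $Km$ heralded modes on each side. Everything after that is one fixed circuit, and all nodes act simultaneously. The storage time is thus the heralding delay of one link, as in Ref. [5].

*Error probabilities and key rate.*—In each slot Alice measures all her terminals in the $X$ basis or all in the $Z$ basis, and so does Bob. No-click and double-click events are assigned random bits. Alice announces the syndrome of her outcomes under $H_X$ or $H_Z$, respectively. She keeps her $\kappa=rk$ logical parities, and Bob computes a guess for them.

Suppose that, in either common basis, the guess is wrong with probability at most $Q$. Appendix D shows that the asymptotic key rate against collective attacks, with untrusted repeaters, satisfies

$$R\ \ge\ \frac{\kappa(1-2Q)-2}{T_q}. \tag{2}$$

## II. Theoretical analysis of the repeater chain

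### A. Error propagation and secret-key rate

**Theorem 1.** *Fix elementary links with $Y>0$, and fix $\delta\in(0,1)$. There are constants $\epsilon,c>0$, independent of $M$ and $N$, with the following property. If $1-\eta_r\le\epsilon$ and $P_r\le\epsilon$, then for arbitrarily large $M$ the chain of Section I achieves*

$$R\ \ge\ (1-\delta)\,\frac{Y M P_0}{T_q}\qquad\text{for every } N\le 2^{cM}. \tag{3}$$

*Each node has $O(M)$ components.*

**Proof.** We use three propositions, proved in Appendices A–C.

Say that a POVM $\{F_s\}$ implements an ideal measurement $\{\Pi_s\}$ with *fault rate* $p$ if $F_s\ge(1-p)\Pi_s$ for all $s$. It is then a mixture of the ideal measurement, with probability $1-p$, and some other measurement, which we call a fault.

**Proposition 2 (static GHZ analyzer).** *For all $g\ge1$ and $n\ge2$, a fixed circuit with $g(n-1)$ copies of $|\Phi\rangle$ measures $g$ dual-rail qubits in the GHZ basis with fault rate at most $g\,p_n$, where*

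$$p_n=\frac2n+2n(1-\eta_r)+4n^4P_r. \tag{4}$$

*One designated input may be vacuum. In the absence of a fault, the analyzer flags this event and acts as if that qubit were maximally mixed.*

An ordinary single-qubit measurement also has fault rate at most $p_n$.

**Proposition 3 (static hashing).** *Let $Y>0$ and $\delta',p>0$. There are integers $m$, $J$ and $r\ge(1-\delta')Ym$, and a module with the following properties. It consists of local pairs and of fixed GHZ and single-qubit measurements, on $J$ qubits in total, at the two ends of a link. When these measurements are ideal, it converts $m$ link pairs into $|\chi\rangle^{\otimes r}$ up to a Pauli operator. That operator can be computed from the records, except with probability $p$.*

Call the vertices and edges of $\mathcal G$ *locations*. A *fault-free record* is one that can occur with perfect pairs and perfect measurements.

**Proposition 4 (error propagation).** *There are $p_*,C>0$, depending only on $w$, for which the following holds. Let $\mathcal F$ be a random set of locations such that $\Pr[\mathcal A\subseteq\mathcal F]\le p_*^{|\mathcal A|}$ for every set $\mathcal A$. Suppose that the record agrees with some fault-free record at every vertex that is neither in $\mathcal F$ nor an endpoint of an edge in $\mathcal F$. Then, in either basis, Bob recovers Alice's $k$ logical parities except with probability $CNK\,2^{-d/(2w+4)}$.*

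We also use the existence of good quantum LDPC codes [29]. For every $\varrho<1$ there are constants $w$ and $\beta>0$, and CSS codes of arbitrarily large length $K$, with row and column weights at most $w$, $k\ge\varrho K$ and $d\ge\beta K$.

Put $\delta'=\delta/5$ and choose the constants in this order.

1. Take codes with $\varrho=1-\delta'$. This fixes $w$, $\beta$, $p_*$ and $C$.
2. Apply Proposition 3 with $p=p_*/2$. This fixes $m$, $r$ and $J$.
3. Choose $n$ large, and then $\epsilon$ small, so that $(2J+w+2)\,p_n\le p_*$.

None of these choices depends on $K$ or $N$. For each code length $K$, set

$$M=\left\lceil \frac{Km}{(1-\delta')P_0}\right\rceil .$$

A node contains $O(K)=O(M)$ analyzers of bounded size. By the Chernoff bound, a given link heralds fewer than $Km$ pairs with probability at most $e^{-\delta'^2MP_0/2}$. We count such a slot as an error.

Now suppose that no link falls short, and consider one copy of $\mathcal G$. Put a vertex in $\mathcal F$ if its measurement is faulty. Vertices have degree at most $w+2$, so this has probability at most $(w+2)p_n\le p_*$. Put a link edge in $\mathcal F$ if its module contains a fault or its hashing fails. This has probability at most $Jp_n+p_*/2\le p_*$.

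Distinct link edges of one copy use distinct modules, so all these events are independent. By the coupling in Appendix A.4, the Pauli-corrected record meets the hypothesis of Proposition 4. A union bound over the links and the $r$ copies gives

$$Q\ \le\ N e^{-\delta'^2MP_0/2}+rCNK\,2^{-\beta K/(2w+4)}. \tag{5}$$

Since $K=\Theta(M)$, there is a $c>0$ such that $Q\to0$ as $M\to\infty$, uniformly in $N\le2^{cM}$.

For large $K$ we have $Km\ge(1-2\delta')MP_0$, and hence

$$\kappa=rk\ \ge\ (1-\delta')^2\,YmK\ \ge\ (1-4\delta')\,YMP_0 .$$

Inserting this in Eq. (2) gives Eq. (3) for all sufficiently long codes in the family. ∎

### B. Rate-vs.-loss performance

*Comparison with pairwise swapping.*—Consider any chain without dark clicks whose nodes pair up heralded qubits and swap them simultaneously, each swap succeeding with probability $q$. The first link supplies $MP_0$ pairs on average, and each must survive $N-1$ swaps. Minimizing $\alpha L/N+N\ln(1/q)$ over $N$ gives

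$$R\ \le\ \frac{M\eta_e^2}{2T_q}\,e^{-\alpha L/N}q^{N-1}\ \le\ \frac{M\eta_e^2}{2qT_q}\,e^{-2\sqrt{\alpha L\ln(1/q)}} . \tag{6}$$

This is the upper bound of Ref. [6], and it also covers the protocol of Ref. [5]. Improving the BSM cannot remove the decay, because $q\le\eta_r^2\lambda_m^2$ for unencoded qubits. With the same lossy memories and detectors, and at $L=2^{cM}L_0$, the right side of Eq. (6) is doubly exponentially small in $M$. The rate in Eq. (3) is linear in $M$.

*Distance from the optimum.*—On average, $\theta MP_0$ heralded pairs per slot survive on a link. Everything else that crosses the link is classical communication. No processing of the heralded pairs can therefore yield more than $\theta MP_0/T_q$ key bits per second [30], even with a quantum computer at every node.

Theorem 1 approaches the fraction $Y/\theta$ of this ceiling, and the fraction tends to one as $\lambda_m\to1$ and $S\to0$. For $S=0$, the yield is positive when $\lambda_m^2>1/2$, which allows 1.5 dB of memory loss. For the 1 dB memories of Ref. [5], $Y\approx0.26$ and $\theta\approx0.63$.

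*Removing the memories.*—The memories serve only to select heralded pairs. Short links need no selection.

**Corollary 5.** *Let each link have transmittance $\tau>1/2$, and fix $\delta\in(0,1)$. There are $\epsilon,c>0$ such that, if $1-\eta_r\le\epsilon$ and $P_r\le\epsilon$, a chain with no memories, switches or feed-forward at its repeaters achieves*

$$R\ \ge\ (1-\delta)(2\tau-1)\,M/T_q$$

*for arbitrarily large $M$ and all $N\le2^{cM}$. Here $M$ dual-rail qubits cross each link per slot.*

**Proof.** Each node emits $M$ Bell pairs, keeps one photon of each, and sends the other to the next node. This is a link with $P_0=1$, $S=0$ and $\theta=\tau$. The proof of Theorem 1 uses the link only through $P_0$, $\rho_1$ and $\theta$. The modes that enter the modules are now fixed in advance, so the kept photons can be measured at once. ∎

The coefficient $2\tau-1$ is the quantum capacity of the qubit erasure channel [31]. At 0.15 dB/km, the condition on $\tau$ allows a spacing of 20 km. The only active elements left are Alice's and Bob's basis choices.

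*Phase stability.*—A common phase on the $|1,1\rangle$ terms of one analyzer's ancillas is equivalent to a uniform phase shift on its input modes. This has no effect, because the input has no coherence between different total photon numbers. Phase stability is therefore needed within an analyzer, but not between nodes.

### C. Entanglement distillation rates

Suppose Alice and Bob keep their terminal qubits and can process them without error. They measure both syndromes, and Bob runs both decoders. He then knows all the logical $XX$ and $ZZ$ parities, except with probability $2Q$. After a Pauli correction they share $\kappa$ Bell pairs with joint fidelity at least $1-2Q$. Equation (3) is thus also an entanglement distribution rate, with an infidelity that is exponentially small in $M$.

## III. The effect of inefficient detectors

Theorem 1 needs nearly ideal node detectors and the source $|\Phi\rangle$. Both requirements can be dropped if the single selection step of Ref. [5] is also applied to heralded entangled states of bounded size.

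**Theorem 6.** *Let $\eta_r^2\lambda_m^2>1/2$, and fix $\eta_e>0$ and $L_0$. There are $\epsilon,c,c'>0$ such that, if $P_e,P_r\le\epsilon$, the rate*

$$R\ge c'M/T_q$$

*is achievable for arbitrarily large $M$ and all $N\le2^{cM}$. The only sources are dual-rail Bell pairs. The protocol consists of a fixed heralding circuit, one selection from memory, and a fixed measurement circuit, with $O(M)$ components per node.*

**Proof.** See Appendix E. ∎

The efficiencies used in Ref. [5], $\eta_r=0.9$ and 1 dB of memory loss, give $\eta_r^2\lambda_m^2\approx0.511$ and satisfy the hypothesis. The power law found there is therefore not forced by those efficiencies or by the timing.

Theorem 6 combines Proposition 4 with the encoded BSM of Ewert, Bergmann and van Loock [13], and is closer to known all-photonic schemes than Theorem 1 is. Its constant $c'$ contains the probability of heralding a large encoded state in one attempt, and is extremely small.

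## IV. Conclusions

We have shown that the decay of the key rate in the multiplexed linear-optic chain can be removed without changing its links or its timing. Fixed interferometers, two-photon sources and on-off detectors carry nearly the hashing rate of one link over exponentially many links. For short links, no feed-forward of any kind is needed.

These are statements of principle. The threshold $\epsilon$ given by our proof is far beyond present devices, and the required $M$ is very large. We claim no improvement at the finite design point $M=1000$ of Ref. [5]. We have not treated two-pair emission, and our decoders are not computationally efficient.

Three questions remain open. The first is the true threshold when Proposition 2 is combined with low-weight codes and a decoder that uses all the loss flags. The second is whether Corollary 5 holds with sources of definite photon number only. The third is whether simultaneously acting nodes can close the gap between $Y$ and $\theta$.

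## Appendix A: Proof of Proposition 2

### 1. A single-rail Bell measurement

For two modes that hold at most one photon each, write

$$|\Phi^\pm\rangle=\frac{|0,0\rangle\pm|1,1\rangle}{\sqrt2},\qquad|\Psi^\pm\rangle=\frac{|0,1\rangle\pm|1,0\rangle}{\sqrt2}.$$

A *junction* has $n$ pairs of input modes $(a_j,b_j)$, $0\le j<n$. The state to be measured enters pair 0, and every other pair holds $|\Phi\rangle=|\Phi^+\rangle$. A fixed interferometer produces the modes

$$c_{l,\pm}=\frac1{\sqrt{2n}}\sum_{j=0}^{n-1}e^{2\pi i jl/n}(a_j\pm b_j),\qquad 0\le l<n .$$

Assume for now that their photon numbers $\nu_{l,\pm}$ are measured exactly. These modes diagonalize both the exchange $\hat W:a_j\leftrightarrow b_j$ and the cyclic shift $\hat C:j\to j+1$. The counts therefore measure three commuting operators:

- the total photon-number parity;
- $\hat W$, whose eigenvalue is $(-1)^{\sum_l\nu_{l,-}}$;
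- $\hat C$, whose eigenvalue is 1 exactly when $\sum_l l(\nu_{l,+}+\nu_{l,-})\equiv0 \pmod n$.

If the parity is odd, report $\Psi^\pm$ according to $\hat W=\pm1$. If it is even, report $\Phi^+$ when $\hat C=1$ and $\Phi^-$ otherwise.

The ancillas have even parity and are invariant under $\hat W$. The parity and $\hat W$ therefore take the values they have on the input. They identify $\Psi^+$ and $\Psi^-$ and separate them from the span of $\Phi^\pm$.

The projector onto $\hat C=1$ is $\frac1n\sum_j\hat C^j$. For $j\ne0$, the shift moves the input into an ancilla position, so

$$\langle\varphi,\Phi,\dots,\Phi|\,\hat C^j\,|\varphi',\Phi,\dots,\Phi\rangle=\langle\varphi|\Phi\rangle\langle\Phi|\varphi'\rangle .$$

The projector thus induces the operator $\frac1nI+(1-\frac1n)|\Phi\rangle\langle\Phi|$ on the input, as in Ref. [18]. Writing $\Pi_s$ for the Bell projectors, the POVM is

$$F_{\Psi^\pm}=\Pi_{\Psi^\pm},\qquad F_{\Phi^+}=\Pi_{\Phi^+}+\tfrac1n\Pi_{\Phi^-},\qquad F_{\Phi^-}=\big(1-\tfrac1n\big)\Pi_{\Phi^-}. \tag{A1}$$

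Its fault rate is $1/n$.

### 2. Lossy and noisy detectors

Split each of the $2n$ outputs evenly among $2n^3$ on-off detectors, and use the number of clicks as the count. Uniform loss commutes with the interferometer. Loss, splitting and dark clicks therefore act as a classical channel on the true counts.

There are at most $2n$ photons. For any true counts, the reported counts can be wrong only if one of the following occurs:

- a photon is lost, with probability at most $2n(1-\eta_r)$;
- two photons reach the same detector, with probability at most $\binom{2n}{2}/(2n^3)\le1/n$;
- a dark click occurs, with probability at most $4n^4P_r$.

Each element of the noisy POVM is at least the corresponding element of Eq. (A1), multiplied by one minus the sum of these bounds. The junction therefore has fault rate at most $p_n$.

### 3. The GHZ analyzer

Let the dual-rail state $|v\rangle$ have $v$ photons in its first rail and $1-v$ in its second. Arrange $g$ junctions in a ring. Junction $i$ receives the second rail of qubit $i$ and the first rail of qubit $i+1$, with indices taken modulo $g$.

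An ideal junction measures the photon-number parity $\pi_i$ and the single-rail operator $X\otimes X$. Since $\pi_i=1+v_i+v_{i+1}\pmod 2$, the parities give all the dual-rail operators $Z_iZ_{i+1}$. Flipping both rails of a qubit is its dual-rail $X$, so the product of the $g$ signs gives $X^{\otimes g}$. Together these constitute the GHZ measurement. Its fault rate is at most $1-(1-p_n)^g\le gp_n$.

When all photons are present, $\sum_i\pi_i\equiv g\pmod 2$. Vacuum at input 1 is the dual-rail state $|0\rangle$ with a single-rail $X$ applied to its second rail. This flips $\pi_1$ and nothing else, so the sum rule flags it.

When the flag is raised, we flip $\pi_1$ back in post-processing, which gives the record for input $|0\rangle$. We then alter the record as a uniformly random Pauli operator on that input would. The result is the record for a maximally mixed input. ∎

### 4. Faults affect only their own records

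Consider any collection of measurements on disjoint systems, each written as a mixture of an ideal measurement and a fault. The faults occur independently of each other and of the measured state.

Fix the set of faulty measurements. By no-signalling, the other measurements have the same joint outcome distribution as in the fully ideal experiment. We can therefore generate the real record in three steps:

1. Sample the ideal experiment.
2. Independently sample the set of faults.
3. Resample the faulty records from their conditional distribution given the others.

Under this coupling, the real record differs from the ideal one only at faulty measurements. No assumption about the form of a fault is needed.

## Appendix B: Proof of Proposition 3

### 1. A static network for linear maps

Let $G$ be an invertible binary $m\times m$ matrix, and let $U_G|s\rangle=|Gs\rangle$. Take $m$ input analyzers and $m$ output analyzers. Input analyzer $i$ receives link qubit $i$ at its designated input, and shares a pair $|\chi\rangle$ with output analyzer $j$ whenever $G_{ji}=1$. Output analyzer $j$ also receives half of a further pair $|\chi\rangle$, whose other half is output qubit $j$.

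Fix the records. In the computational basis, the qubits at input analyzer $i$ all equal the input bit $s_i$, up to known offsets. Those at output analyzer $j$ all equal a summed bit $y_j$, again up to known offsets. The amplitude from input $s$ to output $o$ is therefore proportional to

$$\sum_{y\in\mathbb F_2^m}(-1)^{y\cdot(Gs+o+a)+b\cdot s+b'\cdot o},$$

where $a,b,b'$ are determined by the records. The sum vanishes unless $o=Gs+a$, and its sign is then affine in $s$. The network thus applies $U_G$ up to a known Pauli operator.

### 2. Hashing

Let $f$ indicate that a pair is flagged at either end. An unflagged pair is in the state $\rho_1$. By Proposition 2, a flagged pair behaves as a maximally mixed two-qubit state.

Each pair is therefore equivalent to $(|00\rangle+|11\rangle)/\sqrt2$ with an error $X^xZ^z$ on one side. The triples $(x,z,f)$ are independent and identically distributed, with

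$$H(x,z|f)=\theta S+2(1-\theta)=1-Y .$$

Apply $U_G$ at both ends. Since $U_G\otimes U_G$ preserves the error-free pairs, the error strings $\mathbf x,\mathbf z$ become $G\mathbf x$ and $G^{-\mathsf T}\mathbf z$, up to known shifts. For $\gamma>0$, set

$$r_1=\lceil m(H(x|f)+\gamma)\rceil,\qquad r_2=\lceil m(H(z|x,f)+\gamma)\rceil .$$

Both ends measure their first $r_1$ outputs in the $Z$ basis and their next $r_2$ outputs in the $X$ basis. This reveals $r_1$ bits of $G\mathbf x$ and $r_2$ bits of $G^{-\mathsf T}\mathbf z$, and leaves the other pairs undisturbed.

Choose $G$ uniformly at random. For any $v\ne0$, each of $Gv$ and $G^{-\mathsf T}v$ is uniform on the nonzero vectors. Two distinct candidates for $\mathbf x$ therefore give the same revealed bits with probability at most $2^{-r_1}$. For $\mathbf z$ the bound is $2^{-r_2}$.

With probability tending to one, $\mathbf x$ lies in a conditionally typical set that is determined by the flags and has size at most $2^{m(H(x|f)+\gamma/2)}$. Likewise, $\mathbf z$ lies in a set that is determined by the flags and $\mathbf x$ and has size at most $2^{m(H(z|x,f)+\gamma/2)}$. Decoding $\mathbf x$ and then $\mathbf z$ thus fails with average probability at most $o(1)+2\cdot2^{-m\gamma/2}$. For large $m$, some fixed $G$ fails with probability at most $p$.

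There remain $r=m-r_1-r_2\ge m(Y-2\gamma)-2$ pairs. This is at least $(1-\delta')Ym$ for small $\gamma$ and large $m$. A beamsplitter at one end converts each pair to $|\chi\rangle$, up to a Pauli operator. ∎

## Appendix C: Proof of Proposition 4

### 1. Parities of the record

All sums of bits are modulo 2. Let $V_X$ consist of the data vertices in even layers and the check vertices in odd layers. Let $V_Z$ consist of the other vertices. This is a bipartition of $\mathcal G$, and all terminals lie in $V_X$.

Let $B\in\{X,Z\}$ be the basis used at the terminals, and let $B'$ be the other basis. Write $z_{v\to u}$ for the $z$ bit recorded at $v$ for the edge $uv$. A terminal records an $x$ bit if $B=X$ and a $z$ bit if $B=Z$. For $u\in V_B$ and $U\subseteq V_B$, we can therefore define

$$\sigma_u=x_u+\sum_{v\sim u}z_{v\to u},\qquad \sigma(U)=\sum_{u\in U}\sigma_u .$$

Call $U$ *closed* if every non-terminal vertex has an even number of neighbors in $U$. We claim that $\sigma(U)=0$ for every closed $U$ and every fault-free record.

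To see this, note that $X\otimes Z$ stabilizes $|\chi\rangle$. Multiply these stabilizers over all edges that leave $U$, with $X$ on the side of $U$. At a non-terminal vertex, the product acts as $X$ on all qubits or as an even number of $Z$ operators. At a terminal, it acts trivially or in the measured basis. The product is therefore measured, with value $(-1)^{\sigma(U)}$, and the claim follows.

We use two families of sets.

- **Cells.** Take a row $h$ of $H_B$ and a layer $t$ whose data vertices lie in $V_B$. The cell consists of the vertices $(j,t)$ with $h_j=1$, together with the check vertices of $h$ in layers $t\pm1$, where these exist.
- **Logical sets.** For $\ell\in\ker H_{B'}$, let $U_\ell$ consist of all data vertices $(j,t)\in V_B$ with $\ell_j=1$.

Both kinds are closed. A non-terminal data vertex has zero or two neighbors in either kind. A check vertex has an even number, because $H_{B'}h=0$ and $H_{B'}\ell=0$.

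Alice's terminal outcomes enter the cell parities only through her announced syndrome. They enter $\sigma(U_\ell)$ only through her logical parity for $\ell$. Bob therefore knows all the cell parities, and he succeeds if he infers every $\sigma(U_\ell)$.

### 2. Undetected logical errors have large weight

For $f\in\mathbb F_2^{V_B}$, write $f(U)=\sum_{u\in U}f_u$. Suppose that $f$ has zero sum on every cell and that $f(U_\ell)=1$ for some $\ell$. We show that $|f|\ge d$.

Define $\bar f\in\mathbb F_2^K$ by $\bar f_j=\sum_t f_{(j,t)}$, where the sum runs over data vertices in $V_B$. Each check vertex in $V_B$ lies in exactly two cells, both belonging to its row. Summing over all cells of a row $h$ therefore gives $h\cdot\bar f=0$. Hence $\bar f\in\ker H_B$.

Also, $\ell\cdot\bar f=1$ with $\ell\in\ker H_{B'}$, so $\bar f$ is not in the row space of $H_{B'}$. By the definition of the code distance, $|f|\ge|\bar f|\ge d$.

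### 3. Decoding

Let $e_u$ be the difference between the actual value of $\sigma_u$ and its value in the fault-free record of the hypothesis. Then $\sigma(U)=e(U)$ for every closed $U$.

The *influence set* of a vertex consists of the vertex and its neighbors. That of an edge is the union of the influence sets of its endpoints. Each has at most $b=2w+4$ elements. By hypothesis we can write $e=\sum_{l\in\mathcal F}e^l$, with $e^l$ supported in the influence set of $l$.

Bob finds a smallest set of locations $\hat{\mathcal F}$ for which some $\hat e=\sum_{l\in\hat{\mathcal F}}\hat e^l$ of this form reproduces the cell parities. He estimates $\sigma(U_\ell)$ by $\hat e(U_\ell)$.

Call two locations adjacent if their influence sets meet a common cell. A cell has at most $w+2$ vertices, and a vertex lies in at most $\max(w,2)$ cells. Since $\mathcal G$ also has bounded degree, this adjacency has degree at most some $D=D(w)$.

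For a connected component $\mathcal K$ of $\mathcal F\cup\hat{\mathcal F}$, put

$$f^{\mathcal K}=\sum_{l\in\mathcal K\cap\mathcal F}e^l+\sum_{l\in\mathcal K\cap\hat{\mathcal F}}\hat e^l .$$

These vectors add up to $e+\hat e$, and each cell is met by the influence sets of at most one component. Hence every $f^{\mathcal K}$ has zero sum on every cell.

It follows that replacing $\mathcal K\cap\hat{\mathcal F}$ by $\mathcal K\cap\mathcal F$ gives another explanation of the cell parities. By minimality, $|\mathcal K\cap\mathcal F|\ge|\mathcal K\cap\hat{\mathcal F}|$. So at least half of $\mathcal K$ lies in $\mathcal F$.

If Bob errs, then $f^{\mathcal K}(U_\ell)=1$ for some $\mathcal K$ and $\ell$. By the previous subsection, $|\mathcal K|\ge d/b$.

Let $\Lambda=O(wNK)$ be the number of locations. In a graph of degree at most $D$, a given vertex lies in at most $(\mathrm eD)^s$ connected sets of size $s$. A given set of size $s$ has at least half its elements in $\mathcal F$ with probability at most $2^sp_*^{s/2}$. With $p_*=(4\mathrm eD)^{-2}$, the error probability is at most

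$$\Lambda\sum_{s\ge d/b}\big(2\mathrm eD\sqrt{p_*}\big)^s\ \le\ 2\Lambda\,2^{-d/b}. \qquad ∎$$

## Appendix D: The secret-key rate

Alice's terminals are halves of her own Bell pairs, so they are qubits whatever the adversary does. Her detectors, together with the random assignment of bits, flip each outcome with a probability that is independent of the basis. They are thus equivalent to a depolarizing channel followed by an ideal measurement.

Choose conjugate logical $X$ and $Z$ operators for her $\kappa$ logical qubits. These commute with both syndromes. We may therefore imagine that she measures and announces both syndromes, which can only help the adversary. She then measures the logical qubits, obtaining $X_A$ or $Z_A$.

Let $\mathsf B$ and $\mathsf E$ be the systems of Bob and the adversary, each including the public data. The entropic uncertainty relation [32] gives

$$H(Z_A|\mathsf E)+H(X_A|\mathsf B)\ge\kappa .$$

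Let $\hat X$ and $\hat Z$ be Bob's guesses. The key rate per $Z$ slot is at least $H(Z_A|\mathsf E)-H(Z_A|\hat Z)$ [33]. By data processing, this is at least

$$\kappa-H(X_A|\hat X)-H(Z_A|\hat Z).$$

Fano's inequality bounds each of the last two entropies by $1+Q\kappa$. Choosing the $Z$ basis with probability tending to one removes the sifting loss [34], and Eq. (2) follows.

## Appendix E: Proof of Theorem 6

We use one copy of $\mathcal G$, with codes of rate at least $1/2$ and linear distance, and with no hashing modules. Every qubit of $\mathcal G$ is encoded in $u$ blocks of $v$ photons:

$$|\bar\pm\rangle=2^{-u/2}\big(|0\rangle^{\otimes v}\pm|1\rangle^{\otimes v}\big)^{\otimes u}.$$

The logical operator $\bar X$ is $X^{\otimes v}$ on any one block. The operator $\bar Z$ is a product of one $Z$ from each block.

### 1. Encoded measurements

Following Ref. [13], apply ordinary linear-optic BSMs photon by photon to two encoded qubits. In the absence of dark clicks, a BSM with two clicks reveals $ZZ$. It also reveals $XX$ if $ZZ=-1$. Split each output among enough detectors that two clicks occur with probability at least $\mu>1/2$ for every Bell state. This is possible because $\eta_r^2\lambda_m^2>1/2$.

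The value of $\bar Z\bar Z$ is obtained if every block has a two-click BSM. The value of $\bar X\bar X$ is obtained if some block has $ZZ=-1$ and all its BSMs give two clicks.

Within a block, all the $ZZ$ values are equal. The values of the first $u-1$ blocks are independent and uniform, because the stabilizer $X^{\otimes v}\otimes X^{\otimes v}$ on blocks $i$ and $u$ of one input flips just those two values. The encoded BSM therefore fails with probability at most

$$u(1-\mu)^v+(1-\mu^v/2)^{u-1}. \tag{E1}$$

Take $u=\lceil v\mu^{-v}\rceil+1$. The first term tends to zero as $v\to\infty$, because $\mu>1/2$. The second is at most $e^{-v/2}$.

A vertex of degree $g$ performs encoded BSMs between its $g$ qubits and an encoded $g$-qubit GHZ ancilla. The product of the $\bar X\bar X$ outcomes and the pairwise products of the $\bar Z\bar Z$ outcomes give its GHZ record.

A terminal measures all its photons in the chosen basis. The set of photons that give a single click does not depend on the basis. If this set contains a full block and a photon from every block, it determines anticommuting representatives of $\bar X$ and $\bar Z$, which define the terminal qubit. Otherwise the terminal outputs a random bit. Appendix D therefore still applies, and Eq. (E1) also bounds the failure probability of a terminal.

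Fix $v$ so that $w+2$ times the bound (E1) is at most $p_*/2$.

### 2. Heralding

The encoded edge pairs and GHZ ancillas are stabilizer states of bounded size. Each is a graph state up to single-qubit Clifford gates [35], and these gates are fixed linear optics.

To herald a graph state, put $|\chi\rangle$ on each of its edges. Give each of its vertices half of a further Bell pair, and store the other half. Projecting every vertex onto $|0\dots0\rangle+|1\dots1\rangle$ leaves the stored photons in the graph state.

We implement the projection with the ring of Appendix A.3, replacing each junction by a bare beamsplitter. We accept only if every beamsplitter gives one click, at its symmetric output. There are as many beamsplitters as photons. Without dark clicks, acceptance therefore certifies that no measured photon was lost and that the projection is exact.

For sufficiently small $\epsilon$, the acceptance probability is at least a constant $p_h>0$. Given acceptance, the probability that a dark click occurred is $O(\epsilon)$. We call this event a false herald.

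For a link edge, the rings are placed at the center of the link, and the photons to be measured are sent there. One attempt occupies a constant number $M_0$ of modes, which fixed shifters bring to a common frequency. Fiber loss and $\eta_e$ affect only $p_h$.

Take $M=M_0\lceil2K/p_h\rceil$, and retrieve the first $K$ accepted attempts on each link. During the same waiting time, each node makes $O(K)$ attempts at each of its finitely many types of local state. By the Chernoff bound, the probability of any shortage is $Ne^{-\Omega(K)}$.

### 3. Faults

Put an edge in $\mathcal F$ if it was falsely heralded. Put a vertex in $\mathcal F$ if any of the following holds:

- its ancilla was falsely heralded;
- one of its detectors has a dark click;
- all its inputs were correctly heralded, and one of its encoded measurements fails.

False heralds are independent. Conditioned on them, the vertex events are independent too, because losses and dark clicks are independent and each ancilla's stabilizers randomize its own block values. For small $\epsilon$, this gives $\Pr[\mathcal A\subseteq\mathcal F]\le p_*^{|\mathcal A|}$.

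The outcomes we use from a physical BSM are a classically degraded version of a complete Bell measurement. Compare with the experiment in which all states are correct and all Bell measurements are complete. As in Appendix A.4, the vertices with correctly heralded inputs have the same joint outcome distribution in both experiments. The record therefore agrees with a fault-free one away from $\mathcal F$ and the endpoints of its edges.

Proposition 4 now gives $Q\le Ne^{-\Omega(K)}$. Since $\kappa=k\ge K/2$ and $K=\Theta(M)$, Eq. (2) proves the theorem. ∎
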